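# Short wins need small boards: a direct proof that winning in k moves as Breaker or Dominator is W[2]-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagan, Hilaire, Oijid and Parreau proved that it is W[2]-complete to decide whether Breaker can claim a transversal of a hypergraph within $k$ moves, and whether Dominator can claim a dominating set of a graph within $k$ moves. Their proof uses a new fragment of first-order logic, quantifier elimination, and the model-checking characterization of W[2]. We give a short combinatorial proof that uses none of these. A player who wins in $k$ moves already wins on a sub-board of fewer than $2^{2^k}$ vertices, and the search for this sub-board is an explicit instance of Hitting Set. The same lemma gives the W[1] upper bounds for Maker and Staller.

## 1. Introduction

In the *Maker–Breaker game* on a hypergraph $(V,E)$, two players alternately claim free vertices. Maker wants to claim all of some hyperedge. Breaker wants to claim a *transversal*, that is, a set meeting every hyperedge.

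The *Maker–Breaker domination game* on a graph [4] is the case where the hyperedges are the closed neighborhoods. Maker is then called Staller, Breaker is called Dominator, and the transversals are the dominating sets.

The problem **Short Breaker** takes a hypergraph, a first player and a parameter $k$. It asks whether Breaker can force a transversal within $k$ of Breaker's own moves. **Short Maker**, **Short Dominator** and **Short Staller** ask the same about the goals of the other three players. All reductions below are many-one fpt-reductions.

We reprove the main theorem of [1].

**Theorem 1** (Bagan, Hilaire, Oijid, Parreau). *Short Breaker and Short Dominator are W[2]-complete, whichever player starts.*

### Previous work

Bonnet, Gaspers, Lambilliotte, Rümmele and Saffidine [2] proved that Short Maker is W[1]-complete. For membership, they showed how to eliminate universal variables that occur only in inequalities from first-order formulas.

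The proof of Theorem 1 in [1], the only one I know of, extends that method. Hardness is easy, and the work lies in membership in W[2], which takes four steps.

1. Define a class $\forall^{\neq}\text{-}\Sigma_{2,u}$ of formulas with two kinds of universal quantifier.
2. Eliminate the quantifiers of the first kind one at a time. Each is replaced by three groups of substituted copies of the formula. Equivalence is checked by cases, and the result is returned to prenex form without lengthening the last universal block.
3. Express the game in this class.
4. Apply the theorem that model checking for $\Sigma_{2,u}$ is in W[2] (see [5, Chapter 7]).

### What is new

The new part is the proof of membership, which is a direct reduction to Hitting Set. We shrink the board instead of rewriting a formula (Lemma 3). The small board has bounded size, so the reduction can solve every game on it by exhaustive search. Turns, legal moves and strategies therefore never have to be encoded. What remains is to place a small winning game inside the input, and three kinds of sets express this (Section 3).

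Two ideas are borrowed. The induction in Lemma 3 takes one winning plan and adds a backup plan for each vertex that the first plan uses. This idea also underlies the quantifier elimination of [2]. A qualitative form of the lemma, that a forced win in an infinite stone-placing game needs only a finite region, is due to Hamkins and Leonessi [6, 7]. The vertex doubling used for hardness is from [1]. Both are proved in full here.

The proof of Theorem 1 relies on only two textbook facts [3, 5].

- **Dominating Set** is W[2]-hard. It asks whether a graph has a dominating set of size at most the parameter.
- **Hitting Set** is in W[2]. It asks whether a hypergraph has a transversal of size at most the parameter.

Section 4 treats the companion result of [1] on Short Staller. The algorithms in [1] for structural graph parameters are independent of these theorems and are not discussed.

## 2. Small boards

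Consider a game given by a finite *board* $U$, a family $\mathcal T$ of sets called *targets*, an integer $k\ge0$, and a first player. *Builder* and *Blocker* alternately claim free vertices of $U$ until none remain. Builder *wins* if she owns all of some target at a moment when she has made at most $k$ moves. Targets not contained in $U$ play no role.

Breaker is Builder with the transversals as targets. Maker is Builder with the hyperedges as targets. We write $U-v$ for $U\setminus\{v\}$ and $[m]$ for $\{1,\dots,m\}$.

The first lemma is folklore.

**Lemma 2.** *If Builder wins, she still wins when the board or the family of targets is enlarged.*

*Proof.* For targets this is clear. On a larger board, Builder follows her winning strategy in an imagined game on the old board. Whenever Blocker's real move is not a free vertex of the imagined game, she imagines that he took an arbitrary free vertex of that game. Every vertex that is free in the imagined game is then free in the real one, so she can make all her moves. ∎

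Put $f(k)=2^{2^k}-2$.

**Lemma 3.** *If Builder wins on $U$, then she wins on some board $W\subseteq U$ with $|W|\le f(k)$, with the same targets, the same $k$ and the same first player.*

*Proof.* We use induction on $k$, for all families of targets at once. If $\emptyset\in\mathcal T$, take $W=\emptyset$. Otherwise $k\ge1$, and every board on which Builder wins is nonempty. Put $a=f(k-1)+1$, so that
$$a+a^2=2^{2^k}-2^{2^{k-1}}\le f(k).$$

*Builder starts.* Let $u$ be a winning first move. She then wins as second player on $U-u$, in $k-1$ moves, with targets $\{T-u:T\in\mathcal T\}$. By induction she does so on some $W'\subseteq U-u$ of size at most $f(k-1)$. Starting with $u$, she therefore wins on $W'\cup\{u\}$, which has size at most $a$.

*Blocker starts.* For every $v\in U$, Builder wins on $U-v$ as first player. By the previous case, she does so on some $W_v\subseteq U-v$ of size at most $a$. Fix any $w\in U$ and put
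$$W=W_w\cup\bigcup_{v\in W_w}W_v .$$
Then $0<|W|\le a+a^2$. Suppose Blocker opens the game on $W$ with $v$. The remaining board $W-v$ contains $W_v$ if $v\in W_w$, and it contains $W_w$ otherwise. In both cases Builder is to move and wins by Lemma 2. ∎

Now fix a board $V$, the integer $k$ and the first player, and let $m=\min(f(k),|V|)$. A *pattern* is a family $F$ of subsets of $[m]$ such that Builder wins on the board $[m]$ with targets $F$. Let $P$ be the set of all patterns. Exhaustive search computes $P$ in time bounded by a computable function of $k$.

**Corollary 4.** *Builder wins on $V$ with targets $\mathcal T$ if and only if there are a pattern $F\in P$ and an injection $x:[m]\to V$ such that $x(I)\in\mathcal T$ for every $I\in F$.*

*Proof.* If Builder wins on $V$, then by Lemmas 3 and 2 she wins on a subset of size exactly $m$. Enumerate this subset by $x$ and take $F=\{I\subseteq[m]:x(I)\in\mathcal T\}$.

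Conversely, given $F$ and $x$, she wins on $x([m])\subseteq V$ with targets $\{x(I):I\in F\}\subseteq\mathcal T$. Lemma 2 finishes the proof. ∎

## 3. Proof of Theorem 1

It suffices to give, for either first player, reductions
$$\text{Dominating Set}\ \le\ \text{Short Dominator}\ \le\ \text{Short Breaker}\ \le\ \text{Hitting Set}.$$
The middle one replaces a graph by its hypergraph of closed neighborhoods.

### Short Breaker reduces to Hitting Set

Given $(V,E)$, $k$ and the first player, compute $m$ and $P$ as above. The ground set is the disjoint union of $P$ and $[m]\times V$. The parameter is $m+1$. The sets to be hit are:

- **(a)** the set $P$, and $\{i\}\times V$ for each $i\in[m]$;
- **(b)** $\{i,j\}\times(V-v)$, for all distinct $i,j\in[m]$ and all $v\in V$;
- **(c)** $(P\setminus\{F\})\cup(I\times e)$, for all $F\in P$, $I\in F$ and $e\in E$.

The $m+1$ sets in (a) are disjoint. So a set $S$ of size at most $m+1$ hits them all exactly when
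$$S=\{F\}\cup\{(i,x(i)):i\in[m]\}$$
for some pattern $F$ and some map $x:[m]\to V$.

Such an $S$ misses the set in (b) indexed by $i,j,v$ exactly when $x(i)=x(j)=v$. So it hits all sets in (b) exactly when $x$ is injective.

The element $F$ of $S$ hits every set in (c) indexed by another pattern. The set indexed by $F,I,e$ is hit exactly when $x(I)$ meets $e$. So $S$ hits all sets in (c) exactly when $x(I)$ is a transversal for every $I\in F$.

By Corollary 4, a hitting set of size at most $m+1$ exists if and only if Breaker wins within $k$ moves. We have $m+1<2^{2^k}$ and $|P|\le2^{2^m}$, so the construction takes time $g(k)\,(|V|+|E|)^{O(1)}$ for a computable $g$. It is therefore an fpt-reduction.

### Dominating Set reduces to Short Dominator

Given $(G,k)$, let $G'$ have vertex set $V(G)\times\{0,1\}$. Join distinct vertices $(u,i)$ and $(v,j)$ when $u=v$ or $uv\in E(G)$. A set dominates $G'$ exactly when its projection to $V(G)$ dominates $G$. Hence, if Dominator wins on $G'$ within $k$ moves, then $G$ has a dominating set of size at most $k$.

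Conversely, let $D$ be such a set. For $v\in D$, call the pair $\{v\}\times\{0,1\}$ *open* while Dominator owns neither of its vertices. If Staller has just played in an open pair, Dominator takes its other vertex. Otherwise she plays in any open pair. At the start and after each of her moves, all open pairs are entirely free, so these moves are legal whoever starts. After $|D|\le k$ moves her vertices project onto $D$, and so they dominate $G'$.

This proves Theorem 1. ∎

## 4. Maker and Staller

Corollary 4 also gives the upper bounds for the other two players. Their targets are listed in the input, which allows a reduction to Clique, a problem in W[1] [3, 5]. For hardness we start, as [1] does, from the published result that Short Maker with Maker moving first is W[1]-hard [2, Theorem 4]. We use a variant of the construction in [1].

**Theorem 5** ([2] for Maker, [1] for Staller). *Short Maker is in W[1], whichever player starts, and Short Staller is W[1]-complete.*

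*Proof of membership.* Short Staller is a special case of Short Maker, so consider a hypergraph $(V,E)$. Take $m$ and $P$ as in Section 2, and put $N=2^m$. Every pattern $F$ is nonempty, so we can list its members as $I^F_1,\dots,I^F_N$, with repetitions if necessary.

Form a graph whose vertices are the triples $(F,j,\varphi)$, where $F\in P$, $j\in[N]$, and $\varphi$ is a bijection from $I^F_j$ onto a hyperedge. There are at most $|P|\cdot N\cdot m!\cdot|E|$ triples. Join $(F,j,\varphi)$ and $(F',j',\varphi')$ when $F=F'$, $j\ne j'$, and $\varphi\cup\varphi'$ is an injective function.

A clique of size $N$ uses a single pattern $F$ and every index $j$. The union of its maps is an injective partial map from $[m]$ to $V$. Since $m\le|V|$, it extends to an injection $x:[m]\to V$, and $x(I)\in E$ for all $I\in F$. Conversely, the restrictions of any such $x$ to the sets $I_j^F$ give a clique of size $N$. By Corollary 4 with $\mathcal T=E$, this is an fpt-reduction to Clique.

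*Proof of hardness.* Let $(V,E)$ and $k$ be an instance of Short Maker in which Maker starts. We may assume $E\neq\emptyset$. We may then assume $V\in E$, since adding a superset of a hyperedge does not change the game.

Build a bipartite graph from $V$ by adding, for each $e\in E$, a set $C_e$ of $2k+2$ new vertices, each with neighborhood $e$. Let Staller start. Every vertex of $V$ has more than $k+1$ neighbors. So Staller wins within $k+1$ moves exactly when he claims, within that time, a set $e\cup\{c\}$ with $e\in E$ and $c\in C_e$.

Suppose Maker wins within $k$ moves. By Lemma 2, Staller can claim some $e\in E$ within $k$ moves. At his next turn at most $2k$ vertices are taken, so he can claim a vertex of $C_e$.

Otherwise, Breaker has a strategy that prevents Maker from winning within $k$ moves. Dominator uses it to answer each move of Staller in $V$. When Staller plays outside $V$, or $V$ is full, she takes a free vertex outside $V$. Such a vertex exists throughout the first $2k+2$ moves of the game. The moves made in $V$ then follow Breaker's strategy, so Staller's first $k$ moves in $V$ contain no hyperedge. He also needs a move outside $V$, so he cannot win within $k+1$ moves. ∎
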